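# Nuclear ℓ-adic sheaves via null sequences: a short proof of v-descent and the six-functor formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Mann's theorem that nuclear ℓ-adic sheaves on small v-stacks satisfy v-descent and carry a six-functor formalism. Trace-class maps are replaced by a single flat ideal, the null sequences in $\prod_{\mathbb N}\mathbb Z_\ell$. Nuclearity becomes the invertibility of a map whose formation commutes with pullback, and descent follows at once.

## 1. Introduction

Fix primes $\ell\ne p$. For a small v-stack $X$, a *sheaf* is an object of $D(X)=D(X_v,\mathbb Z_\ell)$. Degrees are cohomological. Limits, $\Gamma$, $\mathrm{Hom}$, $M/\ell$ and the $\ell$-adic completion $\widehat M$ are derived. We use the definitions of [M].

- A sheaf $M$ is *Banach* if it is complete and $M/\ell$ is étale.
- A qcqs v-sheaf is *$\ell$-bounded* if it has finite cohomological dimension for étale $\mathbb F_\ell$-sheaves.
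- A sheaf is *nuclear* if its pullback to every $\ell$-bounded spatial diamond is a filtered colimit of Banach sheaves. These form $D_{\rm nuc}(X)$. For a nuclear $\mathbb Z_\ell$-algebra $\Lambda$, the category $D_{\rm nuc}(X,\Lambda)$ consists of the $\Lambda$-modules with nuclear underlying sheaf.
- A map is *fdcs* if it is representable in locally spatial diamonds, has locally finite dim.trg, and is compactifiable locally on the source.
- A map $f:Y\to X$ is *$\ell$-fine* if there is $g:Z\to Y$ such that $g$ and $fg$ are fdcs and $g$ has *universal $\ell$-codescent*. This means that $(D_{\rm nuc},(-)^!)$ has Čech descent along every base change of $g$ whose target maps to a strictly totally disconnected space. The definition uses the formalism for fdcs maps, which is constructed first.

**Main Theorem** (Mann [M]). *Let $\Lambda$ be a nuclear $\mathbb Z_\ell$-algebra.*

**(A)** *$X\mapsto D_{\rm nuc}(X,\Lambda)$ is a hypercomplete v-sheaf of presentable symmetric monoidal $\infty$-categories, for the solid tensor product.*

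**(B)** *It extends to a six-functor formalism on small v-stacks, with $f_!$ and $f^!$ defined for all $\ell$-fine maps. In particular, $f_!$ satisfies functoriality, base change and the projection formula. If $j$ is étale, then $j^!=j^*$. If $f$ is proper and $\ell$-fine, then $f_!=f_*$.*

### Previous work

The torsion theory is due to Scholze [S], and its stacky extension to Gulotta–Hansen–Weinstein [GHW]. The only proof of the Main Theorem that I know is Mann's.

After introducing $\omega_1$-solid sheaves, Mann constructs a modified trace-class Hom functor. He proves that it is compatible with composition and tensor products, is bounded, and preserves completeness. He then develops basic nuclear objects and a nuclearization functor. Descent and the projection formula follow by commuting these functors with Postnikov limits and totalizations.

Anschütz–Mann [AM] treat an overconvergent variant along these lines. Heyer–Mann [HM] and Cnossen–Lenz–Linskens [CLL] have streamlined the abstract construction of formalisms, but their theorems take the sheaf theory as input.

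### What is new

1. Theorem 4 characterizes nuclear sheaves by null sequences and gives descent directly, also for unbounded complexes. No trace-class maps, basic nuclear objects or nuclearization occur.
2. We first construct $f_!$ on filtered colimits of bounded Banach sheaves. There the projection formula reduces immediately modulo $\ell$. We never have to analyze $D_{\rm nuc}$ on a compactification, which is not known to be spatial.
3. The identity $f_!=f_*$ is stated in [M] for all proper $\ell$-fine maps, but in the 2022 text I find an argument only for proper fdcs maps. Section 7 supplies the remaining case. Sections 3–6, which replace Mann's argument, do not depend on it.

No result of [M] is used. The notion of $\omega_1$-solid sheaf, the statement of Lemma 3, and the order of the formal extension steps come from that paper. Testing against null sequences, and writing a completed sum as a union of products, are ideas of Clausen–Scholze [CS]. The latter idea also appears in [M]. Lemma 1 is a form of Cohen's factorization theorem.

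## 2. Results used

These are standard foundations, and none concerns nuclear sheaves. Cutoff cardinals are handled as in [S].

**(V) The v-topos.** The functor $D(-)$ is a hypercomplete v-sheaf. Countable products are exact and Postnikov towers converge. Pullback is restriction to a slice. It therefore commutes with limits, colimits and $\underline{\mathrm{Hom}}$, and its right adjoint $f_{v*}$ commutes with base change. For qcqs $X$, the functor $\Gamma(X,-)$ commutes with uniformly bounded-below filtered colimits.

**(E) Étale sheaves** [S, §14, 17.6, 19.2, §21]. Being étale is v-local and stable under colimits and truncations. On a spatial diamond, bounded-below étale complexes are those on the étale site. Their cohomology takes cofiltered limits of spatial diamonds to colimits; we call this *continuity*.

For qcqs $f$, the functor $f_{v*}$ preserves $D^+_{\rm et}(-,\mathbb F_\ell)$. It is t-exact there if $f$ is also separated and quasi-pro-étale. If $f$ is proper and $j$ is an open immersion into its target, with base changes $f',j'$, then
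$$j_!f'_{v*}\cong f_{v*}j'_!\quad\text{on }D^+_{\rm et}(-,\mathbb F_\ell).\tag{1}$$

**(S) Solid sheaves** [FS, VII.1–3]. The full subcategory $D_\square(X)\subset D(X)$ is v-local and contains the $\ell$-power torsion étale complexes. It is stable under limits, colimits, truncations, $f^*$ and $f_{v*}$. Its tensor product is right t-exact and commutes with colimits and pullback. Each $f^*$ has a left adjoint $f_\natural$, which satisfies base change and the projection formula. On torsion étale complexes, $\otimes$ is the usual tensor product, and $j_\natural=j_!$ for étale $j$.

For spatial $X$, call $u:U\to X$ *basic* if $U=\lim_{i\in J}U_i$, with $J$ directed and each $U_i\to X$ quasicompact, separated and étale. The functors $\Gamma(U,-)$ for basic $U$ are jointly conservative on $D_\square(X)$. There they are corepresented by
$$u_\natural\mathbb Z_\ell=\lim_{i,k}(\mathbb Z/\ell^k)[U_i].\tag{2}$$

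**(C) Compactifications** [S, §22], [GHW, §3]. Let $E_0$ be the class of compactifiable maps of finite dim.trg that are representable in spatial diamonds. Let $E\supset E_0$ be the class obtained by replacing "spatial" with "prespatial". We need only the following facts.

- Maps in $E$ are quasicompact and separated, and $E$ is stable under composition and base change.
- The canonical compactification factors $f\in E$ as $\bar fj$, with $j$ a quasicompact open immersion and $\bar f\in E$ proper.
- For proper $f\in E$, the functor $f_{v*}$ has cohomological dimension at most $3\,\mathrm{dim.trg}\,f$ on étale $\mathbb F_\ell$-sheaves.

In particular, if a map in $E$ has $\ell$-bounded target, then it has $\ell$-bounded source.

**(F) Abstract formalisms** [HM, §§3.3–3.4], following Liu–Zheng and [M0, A.5]. Call a class $F$ of maps in $\mathcal C$ *admissible* if it contains the isomorphisms and is stable under composition, base change and diagonals. Both $E_0$ and $E$ are admissible.

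A *formalism* is a lax symmetric monoidal functor $\mathrm{Corr}(\mathcal C,F)\to\mathrm{Cat}_\infty$. It is *presentable* if its values are presentable and $\otimes,f^*,f_!$ preserve colimits. All six functors then exist. A *universal $!$-cover* is a family in $F$ all of whose base changes satisfy Čech descent for $(-)^!$. Such covers compose.

- **(F1)** Let $\mathcal D$ be a presheaf of symmetric monoidal $\infty$-categories on small v-stacks. Suppose pullback has a left adjoint for quasicompact open immersions and a right adjoint for proper maps in $E$. Suppose these adjoints satisfy base change, the projection formula and the analogue of (1). Then $\mathcal D$ extends to a formalism for $E$, with these adjoints as $!$-functors and their Beck–Chevalley maps as base change isomorphisms. See also [CLL, Theorem B].
- **(F2)** Let $\mathcal C_0\subset\mathcal C$ be full, and suppose each map in $F$ with target in $\mathcal C_0$ has source in $\mathcal C_0$. A formalism on $\mathcal C_0$ has a right Kan extension to $\mathcal C$, with values $\lim_{X_0\to X}\mathcal D(X_0)$. Every other extension maps canonically to this one.
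- **(F3)** Let $F\subset F'$ be admissible. Suppose each $Y\to X$ in $F'$ admits a small universal $!$-cover $(Y_i\to Y)$ in $F$ with all $Y_i\to X$ in $F$. Then a presentable formalism extends uniquely from $F$ to $F'$.

## 3. Three lemmas

Let $A=\prod_{\mathbb N}\mathbb Z_\ell$ as an abstract ring, with coordinate idempotents $e_n$. Let $I\subset A$ be the ideal of null sequences. Then
$$I=\bigcup_\alpha\ell^\alpha A,\qquad \ell^\alpha=(\ell^{\alpha_n})_n,$$
where $\alpha$ runs through the sequences in $\mathbb N$ tending to infinity. This is a filtered union of free modules, so $I$ is flat.

**Lemma 1.** *If $K\in D(A)$ is complete, then $I\otimes_AK$ is the completion of $\bigoplus_ne_nK$.*

*Proof.* The inclusion $\bigoplus e_nA\to I$ is an isomorphism modulo $\ell$. So it suffices to show that $I\otimes_AK$ is complete. Completeness is detected on cohomology, and the complete modules are exactly the cokernels of maps between completed free modules. By flatness we may therefore assume $K=\widehat\bigoplus_SA$.

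Write elements of $K$ as matrices $(x_{sn})$. Then $I\otimes_AK=\bigcup_\alpha\ell^\alpha K$ is contained in the complete module $c_0(S\times\mathbb N,\mathbb Z_\ell)$ of null matrices. Conversely, given a null matrix $x$, put
$$\alpha_n=\min\bigl(n,\lfloor\tfrac12\min_s v_\ell(x_{sn})\rfloor\bigr).$$
Then $\alpha_n\to\infty$ and $\ell^{-\alpha}x$ is again null. Hence $x\in\ell^\alpha K$. ∎

Let $\mathcal E(W)\subset D(W)$ consist of the complexes each of whose cohomology sheaves is étale and killed by a power of $\ell$. A *tower* is an $\mathbb N$-indexed object of $\mathrm{Pro}(\mathcal E(W))$. Towers form a stable $\infty$-category.

**Lemma 2.** *Let $W$ be $\ell$-bounded, and let $(K_i)$ be a filtered diagram of towers with limits $M_i\in D(W)$. Then*
$$\operatorname{colim}_i\Gamma(W,M_i)\cong\Gamma(W,\operatorname{colim}_iM_i).$$
*In particular, this holds for any filtered diagram of Banach sheaves $M_i$.*

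*Proof.* Let $d$ bound the cohomological dimension of $W$. By dévissage and Postnikov convergence, $\Gamma(W,-)$ sends $\mathcal E^{\le0}$ to $D^{\le d}$. Put
$$M=\operatorname{colim}M_i,\qquad M_i^r=\lim\tau^{\ge-r}K_i,\qquad M^r=\operatorname{colim}_iM_i^r.$$
The fibre of $M_i\to M_i^r$ lies in $D^{\le-r}$, so $M=\lim_rM^r$. The sections of this fibre lie in $D^{\le d-r}$. Since $M_i^r\in D^{\ge-r}$, we obtain a map
$$\operatorname{colim}_i\Gamma(W,M_i)\to\operatorname{colim}_i\Gamma(W,M_i^r)=\Gamma(W,M^r)$$
with fibre in $D^{\le d-r}$. Now take the limit over $r$. For Banach sheaves, use $K_i=(M_i/\ell^n)_n$. ∎

Until the end of Theorem 4, let $X$ be an $\ell$-bounded spatial diamond. By (E), all basic $U\to X$ are $\ell$-bounded with the same bound. Hence continuity along $U=\lim U_i$ holds for all of $\mathcal E(X)$.

A *test sheaf* is a product
$$P=\prod_n\mathbb Z_\ell[U_n]=\lim_mP_m,\qquad P_m=\bigoplus_{n\le m}(\mathbb Z/\ell^m)[U_n],$$
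where the $U_n\to X$ are quasicompact, separated and étale. It is a sheaf of $A$-modules in degree zero.

Put $V=\lim_m(X\sqcup U_0\sqcup\dots\sqcup U_m)$, where each transition map sends the last summand to $X$. By (2), $P$ is the complement of the summand $\mathbb Z_\ell[X]$ in $(V\to X)_\natural\mathbb Z_\ell$. So for solid $M$ and basic $U$,
$$\Gamma(U\times_XV,M)=\Gamma(U,M)\oplus\Gamma(U,\underline{\mathrm{Hom}}(P,M)).\tag{3}$$
One can think of $\underline{\mathrm{Hom}}(P,M)$ as the sheaf of null sequences in $M$. For $G\in\mathcal E(X)$, continuity gives
$$\mathrm{Hom}(P,G)=\bigoplus_n\Gamma(U_n,G)=\operatorname{colim}_m\mathrm{Hom}(P_m,G).\tag{4}$$
The second equality holds because $\Gamma(U_n,G)$ is $\ell$-power torsion.

A solid sheaf $M$ is *$\omega_1$-solid* if, for every basic $U=\lim_JU_i$,
$$\Gamma(U,M)=\operatorname{colim}_{J'}\Gamma(\lim_{J'}U_i,M),$$
where $J'$ runs through the countable directed subsets of $J$. This colimit is $\omega_1$-filtered, so the condition is stable under countable limits. It holds on $\mathcal E(X)$, hence for test sheaves and Banach sheaves.

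**Lemma 3.** *The $\omega_1$-solid sheaves are stable under colimits, and $\Gamma(U,-)$ preserves these colimits for basic $U$. The test sheaves are compact generators of this category.*

*Proof.* Let $\mathcal P$ be the stable subcategory generated by the test sheaves. By (4), the limit functor is fully faithful on the towers $(P_m)$. Hence the inclusion $\mathcal P\to D(X)$ lifts to towers.

Let $c:\mathrm{Ind}(\mathcal P)\to D_\square(X)$ be the colimit functor. By Lemma 2, $\Gamma(U,c(-))$ preserves colimits for basic $U$. So $c$ takes $\omega_1$-solid values, and by (3) it is fully faithful.

Let $R$ be the right adjoint of $c$, and let $M$ be $\omega_1$-solid. The cone $N$ of $cRM\to M$ is $\omega_1$-solid and right orthogonal to $\mathcal P$. For a sequential basic $U=\lim U_n$, the Milnor sequence exhibits (2) as the fibre of a map $P\to P$. Hence $\Gamma(U,N)=0$. By $\omega_1$-solidity this holds for every basic $U$, so $N=0$. ∎

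Lemmas 1 and 3, applied to sections over basic $U$, show that
$$IP:=I\otimes_AP=\bigcup_\alpha\ell^\alpha P=\widehat\bigoplus_n\mathbb Z_\ell[U_n].\tag{5}$$
In particular, $IP$ is a bounded Banach sheaf.

## 4. The criterion and descent

Let $\mathcal B$ be the stable subcategory generated by the sheaves $IP$. It is essentially small and consists of bounded Banach sheaves.

**Theorem 4.** *For a sheaf $M$ on an $\ell$-bounded spatial diamond $X$, the following are equivalent.*

**(a)** *$M$ is a filtered colimit of Banach sheaves.*

**(b)** *$M$ is $\omega_1$-solid, and for every test sheaf $P$ the multiplication map*
$$I\otimes_A\underline{\mathrm{Hom}}(P,M)\longrightarrow\underline{\mathrm{Hom}}(P,M)\tag{6}$$
*is an isomorphism.*

**(c)** *$M$ is a filtered colimit of objects of $\mathcal B$.*

*Proof.* By Lemma 3 and (3), $\underline{\mathrm{Hom}}(P,-)$ preserves $\omega_1$-solid sheaves and their colimits. So the sheaves satisfying (b) form a stable subcategory closed under colimits. Moreover, for $\omega_1$-solid $M$, the sections of (6) over a basic $U$ are the map
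$$I\otimes_AK\to K,\qquad K=\mathrm{Hom}(P|_U,M|_U).$$

(a)⇒(b). We may assume that $M$ is Banach. Then $K$ is complete, and $\bigoplus e_nK\to K$ is an isomorphism modulo $\ell$ by (4). Apply Lemma 1.

(b)⇒(c). Since $I$ is flat, (b) gives $H^*\mathrm{Hom}(P,M)=I\cdot H^*\mathrm{Hom}(P,M)$. So every map $P[k]\to M$ has the form $y\circ\ell^\alpha$. It therefore factors through $IP[k]\in\mathcal B$.

The category $\mathcal B_{/M}$ has finite colimits, so it is filtered. We claim that $\operatorname{colim}_{B\in\mathcal B_{/M}}B\to M$ is an isomorphism. By Lemma 3, it suffices to show that
$$\operatorname{colim}_B\pi_k\mathrm{Hom}(P,B)\to\pi_k\mathrm{Hom}(P,M)$$
is bijective. We have just proved surjectivity.

For injectivity, suppose that $x:P[k]\to B$ becomes zero in $M$. It lifts to $\mathrm{fib}(B\to M)$, which satisfies (b). So the lift factors through some $B'\in\mathcal B$. Then $x$ dies in $\mathrm{cofib}(B'\to B)\in\mathcal B_{/M}$.

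(c)⇒(a) is clear. ∎

Pullback preserves (a), so Theorem 4 describes $D_{\rm nuc}(X)$.

**Descent.** By (V), we need only show that nuclearity is v-local. So let $X$ be an $\ell$-bounded spatial diamond, and let $M$ be nuclear on a v-cover. Refine this cover to a hypercover $X_\bullet\to X$ by strictly totally disconnected spaces.

The sheaf $M$ is solid, and $\Gamma(U,M)=\mathrm{Tot}\,\Gamma(U\times_XX_\bullet,M)$. Totalization commutes with $\omega_1$-filtered colimits, so $M$ is $\omega_1$-solid. The map (6) commutes with pullback and is an isomorphism on $X_0$, hence on $X$. Thus $M$ is nuclear. The condition concerns only the underlying sheaf, so descent follows for every $\Lambda$.

By Theorem 4, $D_{\rm nuc}(X)$ is closed under colimits and generated by $\mathcal B$, so it is presentable. Descent extends presentability and closure under colimits to all small v-stacks.

## 5. Tensor products and extension by zero

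**Lemma 5.** *On small v-stacks, bounded Banach sheaves are preserved by $\otimes$, and by $j_\natural$ for quasicompact open immersions $j$.*

*Proof.* Boundedness of a complete sheaf can be read off modulo $\ell$, and being Banach is v-local. So it suffices to show that the results are Banach when the base $X$ is an $\ell$-bounded spatial diamond.

First consider the sheaves (5). Base change and the projection formula give
$$u_\natural\mathbb Z_\ell\otimes u'_\natural\mathbb Z_\ell=(u\times_Xu')_\natural\mathbb Z_\ell.$$
Using (2) and passing to summands, we get $P\otimes P'=P'':=\prod_{n,m}\mathbb Z_\ell[U_n\times_XU'_m]$. Hence
$$IP\otimes IP'=\bigcup_{\alpha,\beta}\ell^{\alpha_n+\beta_m}P''=IP''.$$
For the last equality, given $\gamma_{nm}\to\infty$, take $\alpha_n=\lfloor\frac12\min_m\gamma_{nm}\rfloor$ and $\beta_m=\lfloor\frac12\min_n\gamma_{nm}\rfloor$. Similarly, (2) shows that $j_\natural P$ is the test sheaf of the same $U_n$, so $j_\natural(IP)=I(j_\natural P)$ is Banach.

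Now let $\Phi$ be a colimit-preserving functor between categories of solid sheaves on such diamonds. Suppose that $\Phi(D^{\le0})\subset D^{\le c}$ for some $c$ and that every $\Phi(IP)$ is Banach. We claim that $\Phi(M)$ is Banach for every bounded Banach $M$.

By Lemma 2, Banach sheaves are stable under $\omega_1$-filtered colimits. So any completed sum of sheaves $\mathbb Z[U]$, with $U$ quasicompact, separated and étale, is the colimit of its countable completed subsums. Thus $\Phi$ sends it to a Banach sheaf.

The sheaf $M$ is the completion of the bounded étale complex $\mathrm{fib}(M\to M[1/\ell])$. Resolve this complex by sums of sheaves $\mathbb Z[U]$, and complete the stupid truncations. For each $r$ we obtain a map $M_r\to M$ with cone in $D^{\le-r}$ and with $\Phi(M_r)$ Banach. Since completion has bounded amplitude, $\Phi(M)$ is Banach.

Apply the claim to $j_\natural$, then to $IP\otimes-$, and finally to $-\otimes M$. ∎

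By Theorem 4(c), nuclear sheaves are therefore stable under $\otimes$. Since $D_{\rm nuc}(X,\Lambda)=\mathrm{Mod}_\Lambda D_{\rm nuc}(X)$, this proves **(A)**.

## 6. The six functors

We take $\Lambda=\mathbb Z_\ell$ until Step 6.

### Step 1. An auxiliary formalism

For any small v-stack $X$, let $D'(X)\subset D_{\rm nuc}(X)$ be the full subcategory of filtered colimits of bounded Banach sheaves. We check (F1) for $D'$. Note that (F1) requires neither stability nor descent.

By Lemma 5, $D'$ is preserved by pullback, $\otimes$, and $j_\natural$ for quasicompact open immersions. Base change and the projection formula for $j_\natural$ are part of (S).

Let $f\in E$ be proper. By (E) and (C), $f_{v*}$ preserves bounded Banach sheaves. The base change of its source to any strictly totally disconnected space is $\ell$-bounded. So by Lemma 2, $f_{v*}$ commutes with filtered colimits of Banach sheaves. It therefore preserves $D'$, and it satisfies base change by (V).

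The projection formula and the analogue of (1) can now be checked on bounded Banach sheaves. Both sides are then complete by Lemma 5, so we can reduce modulo $\ell$. The analogue of (1) becomes (1) itself. For the projection formula, assume that the target is strictly totally disconnected. Its étale $\mathbb F_\ell$-complexes are generated under shifts and colimits by the sheaves $j_!\mathbb F_\ell$, for quasicompact open immersions $j$. For these the projection formula is again (1).

Thus $D'$ is a formalism for $E$, with $f_!=\bar f_{v*}j_\natural$.

### Step 2. Passing to nuclear sheaves

Restrict to $\ell$-bounded spatial diamonds and maps in $E_0$. There $D'=D_{\rm nuc}$ by Theorem 4.

The exact functor $f_!$ commutes with filtered colimits of bounded Banach sheaves. It therefore commutes with direct sums, since
$$\bigoplus_{s\in S}\operatorname*{colim}_{i\in J_s}B_{s,i}=\operatorname*{colim}_{S_0\subset S\text{ finite},\ (i_s)\in\prod J_s}\ \bigoplus_{s\in S_0}B_{s,i_s}.$$
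By (F2) and (A), we obtain a presentable formalism $D_{\rm nuc}$ for $E_0$ on all small v-stacks. Also by (F2), the inclusion $D'\to D_{\rm nuc}$ is a morphism of formalisms for $E_0$.

### Step 3. Étale maps

Consider this formalism, or any presentable extension of it to a larger admissible class. Let $j:U\to X$ be an étale map in that class, with diagonal $\Delta$. Once $\Delta_!=\Delta_\natural$ is known, the map
$$\mathrm{id}=p_{2!}\Delta_!\Delta^*p_1^*\to p_{2!}p_1^*=j^*j_!$$
defines $\mu_j:j_\natural\to j_!$, compatibly with base change and composition. We show that $\mu_j$ is invertible, first for open immersions, where $\Delta$ is an isomorphism, and then in general.

We may assume that $X$ is strictly totally disconnected. Quasicompact open immersions are covered by Step 1. In the other cases, $U$ has a basis of quasicompact opens $k:V\to U$ for which $jk$ is an open immersion. Both $\mu_k$ and $\mu_{jk}$ are invertible by the preceding cases, so $\mu_j$ is invertible on the objects $k_\natural N$. These generate $D_{\rm nuc}(U)$ under colimits.

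Hence $j_!=j_\natural$ and $j^!=j^*$. In particular, open covers in the class are universal $!$-covers by (A).

### Step 4. Enlarging the class of maps

We perform the following operation three times: restrict to a full subcategory $\mathcal C$, enlarge the class by (F3), and return to all small v-stacks by (F2). Each $\mathcal C$ contains the strictly totally disconnected spaces. So by (A), the result extends the preceding formalism.

| New class | $\mathcal C$ | Cover of the source |
|---|---|---|
| quasiseparated fdcs | quasiseparated locally spatial diamonds | small quasicompact opens |
| fdcs | all small v-stacks | opens on which the map is compactifiable |
| $\ell$-fine | stacks that map to a strictly totally disconnected space | the map $g$ in the definition |

These are universal $!$-covers, by Step 3 in the first two rows and by definition in the third. It remains to check that the new classes are admissible.

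Fdcs maps are stable under composition and base change, since each defining condition is (see [S, 22.3] for compactifiability). Locally on the source, the diagonal of an fdcs map is a closed immersion followed by an open immersion. This handles the first two rows.

Stability of $\ell$-fine maps under base change is clear. Suppose that $Z\to Y$ and $Z'\to Y'$ witness that $Y\to X$ and $Y'\to Y$ are $\ell$-fine. Then $Z'\times_YZ\to Y'$ is a witness for the composite. The map $Z\to Y$ is a witness for the diagonal of $Y\to X$, because $Z\to Z\times_XZ\to Y\times_XY$ is fdcs.

We now have a presentable formalism for all $\ell$-fine maps.

### Step 5. Proper maps

Let $f:Y\to X$ be proper and $\ell$-fine. Let $h:V\to Y$ have graph $\gamma:V\to V\times_XY$, a closed immersion. Once $\gamma_!=\gamma_*$ is known, and whenever the $!$-functors are defined, we have a map
$$\epsilon_h:f^*(fh)_!=p_{2!}p_1^*\to p_{2!}\gamma_!\gamma^*p_1^*=h_!.$$
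Base change gives $\epsilon_{hk}=\epsilon_hk_!$. Let $\nu_f:f_!\to f_{v*}$ be adjoint to $\epsilon_{\rm id}$. If $\nu_f$ is invertible, then $f_{v*}$ preserves nuclear sheaves, and $f_!=f_*$.

As in Step 3, we treat closed immersions $f$ first; for them $\gamma$ is an isomorphism. Since $\nu_f$ commutes with base change, we may assume that $X$ is strictly totally disconnected.

**Lemma 6.** *If $fh\in E_0$, then $\nu_f$ is invertible on $h_!N$ for every $N\in D_{\rm nuc}(V)$.*

*Proof.* We have $h\in E_0$, $\epsilon_{\rm id}h_!=\epsilon_h$ and $D_{\rm nuc}(V)=D'(V)$. By Step 2 we can compute $\epsilon_h$ in $D'$.

Since $f$ is proper, $h$ factors as $\bar hj$ through the canonical compactification of $V\to X$. Thus $\epsilon_h=\epsilon_{\bar h}j_\natural$. For proper maps, base change in $D'$ is the Beck–Chevalley map. So $\epsilon_{\bar h}$ is adjoint to the identity $(f\bar h)_{v*}=f_{v*}\bar h_{v*}$. ∎

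Taking $h=\mathrm{id}$ proves $f_!=f_*$ for proper fdcs maps. The remaining proper maps are treated in Section 7.

### Step 6. Coefficients

A presentable formalism is a lax symmetric monoidal functor to presentable categories, so ours takes values in $D_{\rm nuc}(*)$-modules. Base change along $D_{\rm nuc}(*)\to\mathrm{Mod}_\Lambda D_{\rm nuc}(*)$ gives a presentable formalism with values $D_{\rm nuc}(X,\Lambda)$ [HA, 4.8.4.6].

The functors $f^*$, $f_!$, $j_\natural$, $f_{v*}$ and the maps $\mu,\nu$ commute with forgetting the $\Lambda$-action. So the statements about étale and proper maps carry over.

## 7. Proper maps that are not fdcs

Fix a strictly totally disconnected $X$ and a proper map $f:Y\to X$. The difficulty is that $Y$ is not known in advance to be a diamond, or to be $\ell$-bounded.

**Proposition 7.** *Let $K\in D^+_{\rm et}(Y,\mathbb F_\ell)$, and let $\xi:\mathbb F_\ell\to K$ vanish on a v-cover. Then some tensor power $\xi^{\otimes n}$, formed over $\mathbb F_\ell$, is zero.*

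*Proof.* Say that $\xi$ is *nil* on $W\to Y$ if some power of it vanishes there. Normalize absolute values by $|\varpi|=1/2$, for a pseudouniformizer $\varpi$ on $X$.

For $W$ proper over $X$, the rank-one points form the compact Hausdorff quotient $|W|^B$ of $|W|$ [S, §13]. Closed subsets of $|W|^B$ define closed subsheaves of $W$. Those defined by singletons will be called *points* of $W$. Each point is v-covered by the canonical compactification $T_C$ of some $\mathrm{Spa}(C,\mathcal O_C)\to X$, with $C$ algebraically closed. Closed discs below are closed Berkovich discs, so they are proper over their base.

**(i) The points on which $\xi$ is nil form an open set. If this set is all of $|W|^B$, then $\xi$ is nil on $W$.**

Continuity, applied on a hypercover, spreads vanishing from a point to a closed neighbourhood. Suppose that $\xi^{\otimes a}$ and $\xi^{\otimes b}$ vanish on two opens. Lifting them to cohomology with supports shows that $\xi^{\otimes(a+b)}$ vanishes on the union. Now use compactness.

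**(ii) Let $Q'\to Q$ be a base change of a finite étale cover $u:S'\to S$, with $S$ $\ell$-bounded. If $\xi$ is nil on $Q'$, then it is nil on $Q$.**

Let $L=\ker(u_!\mathbb F_\ell\to\mathbb F_\ell)$. A class that vanishes on $Q'$ factors through the pullback of the boundary map $\eta:\mathbb F_\ell\to L[1]$. But $\eta^{\otimes n}\in H^n(S,L^{\otimes n})$ is zero for large $n$.

**(iii) Let $W$ be a point. If $\xi$ is nil on some point $z$ of $\mathbb A^1_W$, then it is nil on $W$.**

Choose a cover $T_C\to W$. In the Berkovich line over $C$, let $\Omega$ be the preimage of the nil locus, and let $N\subset\Omega$ be the preimage of $z$. Then $N$ is compact and nonempty. The set $\Omega$ is open and invariant under translation by $\pm\varpi^s$ for $s\in\mathbb Z[1/p]$.

Every point of $\Omega$ lies in an open disc contained in $\Omega$. This is clear for points of type 1 or 4. If $\Omega$ contains the Gauss point of $\{|t-a|\le r\}$, it contains an annulus $\{r<|t-a|<r'\}$. Choose $c=\varpi^s$ with $r<|c|<r'$. The annulus contains $\{|t-a-c|<|c|\}$, so $\Omega$ contains the translate $\{|t-a|<|c|\}$.

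If $\Omega$ is the whole line, restrict to the zero section. Otherwise $\Omega$ is the disjoint union of its maximal open discs. Finitely many of them, say $D_1,\dots,D_m$ with radii $r_i$, meet $N$. Fix $\theta<1$ close to $1$. Each $N\cap D_i$ then lies in a unique closed disc $B_i\subset D_i$ of radius $\theta r_i$.

The unordered collection $\{B_i\}$ is determined by $(\Omega,N,\theta)$, compatibly with extension of $C$. So its two pullbacks to any geometric point of $T_C\times_WT_C$ agree. Consequently the locus of monic polynomials of degree $m$ with one root in each $B_i$ descends to a closed subsheaf $Q\subset\mathbb A^m_W$, proper over $W$.

Let $Q'\to Q$ parametrize a polynomial together with one of its roots. The root maps $Q'$ into the nil locus, so $\xi$ is nil on $Q'$ by (i). The cover $Q'\to Q$ is pulled back from the image $S$ of $Q$ in $\mathbb A^m_X$. This image is closed in a polydisc, so it is $\ell$-bounded by (C). It consists of separable polynomials, so the root cover of $S$ is finite étale. By (ii), $\xi$ is nil on $Q$.

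Finally, $Q\times_WT_C\cong\prod B_i$, because the natural map is qcqs and bijective on geometric points [S, 12.5]. Closed discs are $\mathbb F_\ell$-acyclic [Hu]. Base change and the projection formula therefore give $\Gamma(W,K^{\otimes n})=\Gamma(Q,K^{\otimes n})$. This proves (iii).

**(iv) Conclusion.**

By (i) we may assume that $Y$ is a point. Choose a cover $T=T_C\to Y$. The localizations of $T$ are geometric points, on which $\xi$ vanishes. By continuity, $\xi$ vanishes on the members of a finite open cover of $T$. So it is nil on $T$, as in (i).

For finite $J\subset C$, let $W_J$ be the image of $T\to\mathbb A^J_Y$. This is a point, and $W_\varnothing=Y$. The Čech nerves of the maps $T\to W_J$ consist of spatial diamonds, and their limit over $J$ is the constant simplicial object $T$. By descent and continuity,
$$\operatorname{colim}_JH^0(W_J,K^{\otimes n})=H^0(T,K^{\otimes n}).$$
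So $\xi$ is nil on some $W_J$. By (iii) we can remove the elements of $J$ one at a time. ∎

**End of the proof of (B).** Assume that $f$ is also $\ell$-fine. Let $\mathcal J\subset D_{\rm nuc}(Y)$ be the thick subcategory generated by the objects $h_!N$ of Lemma 6. It is a tensor ideal by the projection formula, and $\nu_f$ is invertible on it. It suffices to show that $\mathbb Z_\ell\in\mathcal J$.

*Each $h_!h^!\mathbb Z_\ell$ is Banach and bounded below.* Put $M=h^!\mathbb Z_\ell$ and $N=\mathrm{fib}(M\to\widehat M)$. The sheaf $N$ is nuclear, and $\ell$ is invertible on it. Thus
$$\mathrm{Hom}(N,M)=\mathrm{Hom}(h_!N,\mathbb Z_\ell)=0=\mathrm{Hom}(N,\widehat M).$$
So $N=0$ and $M$ is Banach.

By Step 1 and (C), $h_!$ has uniformly bounded amplitude on bounded Banach sheaves. For $U\to V$ quasicompact, separated and étale, we have $\Gamma(U,M)=\mathrm{Hom}(h_!\mathbb Z_\ell[U],\mathbb Z_\ell)$. Hence the étale complex $M/\ell$ is bounded below, and so is $M$.

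Put $G=\mathrm{fib}(M\to M[1/\ell])$. Then $h_!M=\operatorname{colim}_rh_!\widehat{\tau^{\le r}G}$ is a colimit of bounded Banach sheaves whose transition cones lie in degrees tending to $+\infty$. So $h_!M$ is Banach and bounded below.

*The unit is a filtered colimit of bounded-below Banach sheaves $F_i\in\mathcal J$.* Choose $g:Z\to Y$ as in the definition of $\ell$-fine. After refining by an open cover, we may assume that $Z$ is a disjoint union of diamonds whose maps to $X$ lie in $E_0$. Codescent gives
$$\mathbb Z_\ell=\operatorname*{colim}_{[n]\in\Delta^{\rm op}}g_{n!}g_n^!\mathbb Z_\ell,$$
where $g_\bullet$ is the Čech nerve. Filter this colimit by the finite subunions of $Z$ and by skeleta. Each stage $F_i$ is a finite colimit of objects $h_!h^!\mathbb Z_\ell$.

*The v-sheaf $Y$ is $\ell$-bounded.* Put $K_i=\mathrm{cofib}(F_i/\ell\to\mathbb F_\ell)$, so that $\operatorname{colim}K_i=0$. By Lemma 2, some $\xi:\mathbb F_\ell\to K_i$ vanishes on a strictly totally disconnected cover of $Y$. By Proposition 7, $\xi^{\otimes n}=0$ for some $n$. The fibre of $\xi^{\otimes n}$ is an iterated extension of the objects $F_i\otimes K_i^{\otimes a}\in\mathcal J$, and $\mathbb F_\ell$ is a retract of it.

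So $\mathcal J$ contains $\mathbb F_\ell$, and hence all étale $\mathbb F_\ell$-complexes. On these, $\Gamma(Y,-)=\Gamma(X,f_!-)$ commutes with direct sums. Suppose there were étale $\mathbb F_\ell$-sheaves $G_n$ in degree zero with $H^{k_n}(Y,G_n)\ne0$ and $k_n\to\infty$. Then $\Gamma(Y,-)$ would not commute with the sum $\bigoplus G_n[k_n]=\prod G_n[k_n]$. Hence $Y$ is $\ell$-bounded.

Lemma 2 now applies to $Y$. It shows that the identity of $\mathbb Z_\ell$ factors through some $F_i$. Thus $\mathbb Z_\ell\in\mathcal J$, which completes the proof of the Main Theorem. ∎
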